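# Checksums and a short proof of the Hao–Clerckx bound for interference channels with delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Clerckx gave an achievable sum degrees of freedom (DoF) for the $K$-user MIMO interference channel with delayed channel knowledge at the transmitters (CSIT). With $M$ transmit and $N$ receive antennas, their value tends to $\frac{64}{15}N$ when $M\ge KN$ and $K\to\infty$. We give a short proof of their result for all $K$ and all $M\ge N$. One Vandermonde lemma serves for both of their rank analyses. Their two-stage redundancy transmission is replaced by a single repeated step: each transmitter forwards a checksum of what it has just sent.

## 1. The theorem

There are $K\ge2$ transmitter–receiver pairs. Each transmitter has $M$ antennas and power $P$, and each receiver has $N\le M$ antennas. In slot $\tau$, receiver $l$ observes
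$$y_l(\tau)=\sum_k H_{lk}(\tau)x_k(\tau)+\text{noise}.$$
All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables. Transmitters know all channel matrices of earlier slots. Receivers know all channel matrices.

A message has *order* $m$ if it is held by one transmitter $k$ and wanted by a set of $m$ receivers containing $k$. Let $\mathrm{DoF}_m$ be the lower limit, as $P\to\infty$, of the sum capacity for order-$m$ messages divided by $\log P$. Thus $\mathrm{DoF}_1$ is the usual sum DoF.

Put $\rho=M/N$. For $2\le m\le K$, with $t=K-m+1$, define
$$\beta_m=\frac{(t-1)\min(\rho,t)}{t+(t-1)\min(\rho,t)},\qquad
\gamma_m=1-(m-1)\sum_{l=m}^{K-1}\frac{\beta_m\beta_{m+1}\cdots\beta_l}{l^2-1}. \tag{1}$$
For $s\ge2$ define
$$\rho_s=\min\Big(\rho,\ \frac{s^2+1}{s^2-s+1}\Big),\qquad f_s=\frac{s}{s+1}\Big(\frac1{\rho_s}+\frac1{s^2}\Big).$$

**Theorem** (Hao–Clerckx [1]). *For all $K\ge2$ and $M\ge N$:*

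**(a)** $\dfrac N{\mathrm{DoF}_m}\le\gamma_m$ *for* $2\le m\le K$;

**(b)** $\dfrac N{\mathrm{DoF}_1}\le\dfrac{n-1}{n}\gamma_2+\dfrac1{n\min(\rho,n)}$ *for* $2\le n\le K$;

**(c)** $\dfrac N{\mathrm{DoF}_1}\le\dfrac{(s-1)\gamma_2+f_s}{s}$ *for* $2\le s\le K-1$.

### Correspondence with [1]

Splitting off the first term of the sum in (1) gives
$$\frac{1-\gamma_m}{m-1}=\beta_m\Big(\frac1{m^2-1}+\frac{1-\gamma_{m+1}}m\Big).$$
Equivalently,
$$\gamma_K=1,\qquad \gamma_m=1-\beta_m+\frac{\beta_m}{m}\Big((m-1)\gamma_{m+1}+\frac1{m+1}\Big). \tag{2}$$
With $d_m=N/\gamma_m$ and $M'=\min(M,Nt)$, this reads
$$d_K=N,\qquad d_m=\frac{m\,[\,Nt+M'(t-1)\,]}{mt+M'(t-1)\big(\frac{m-1}{d_{m+1}}+\frac1{N(m+1)}\big)}.$$
This is the recursion whose solution is displayed in Theorem 4 of [1], so (a) is that theorem. Part (b) is their Theorem 2, and (c) is their Theorem 3 with $n=s+1$. Taking the best $n$ and $s$ gives their Corollary 1. Their Theorem 1 and the limit $64/15$ are read off in Section 6.

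### Earlier work

Maddah-Ali and Tse [2] introduced the recursion on message order for the broadcast channel. Abdoli, Ghasemi and Khandani [3] adapted it to the single-antenna interference channel, using partial interference nulling and the merging step that we use in Section 4. Torrellas, Agustin and Vidal [4] gave MIMO schemes with at most three phases. Hao and Clerckx [1] extended [3] to all $M\ge N$, retransmitting within the intersection of the row spaces of the cross channels.

Larger values are known in parts of the parameter range. Kang and Choi [5] achieve $2K/(K+2)$ with single antennas. Buzuverov, Al-Shatri and Klein [6] improve the case $K=3$, $1<\rho<2$. Castanheira, Silva and Gameiro [7] obtain a sum DoF that grows without bound in $K$. I know of no proof other than [1] that covers all $(M,N,K)$.

### What is new

The bounds, the recursion on order and the use of row-space intersections are due to the authors above. The contribution here is a simpler proof.

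1. **One rank lemma.** Appendices C and D of [1] analyse two different products of structured random matrices. Here both decodability statements reduce to Lemma 1, whose proof is one Vandermonde specialization.
2. **Checksum forwarding.** This replaces the two-stage redundancy transmission. Decoding goes backwards one round at a time, so no matrix coupling two stages has to be analysed. The term $1/s^2$ in (c) is the sum of a geometric series.
3. **No schedules.** One accounting rule replaces the cyclic schedules and binomial counts. Part (b) takes a single uncoded slot, and (1) replaces the piecewise formula for $d_m$.

The proof also treats the noise, and the case of non-integer $N\rho_s$, which [1] leaves to a footnote. Apart from standard facts about Gaussian channels, the only result quoted is the following.

**Rado's theorem** [8]. *Subspaces $E_1,\dots,E_r$ of a finite-dimensional vector space contain linearly independent representatives $e_i\in E_i$ if and only if $\dim\sum_{i\in I}E_i\ge|I|$ for every $I\subseteq\{1,\dots,r\}$.*

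## 2. Costs

Drop the noise, and let the messages be complex numbers, called *symbols*. A *scheme* delivers a fixed finite list of symbols in a fixed number of slots. Each transmitter sends linear combinations of its own symbols, with coefficients that are measurable functions of earlier channels. For almost all channels, each receiver must recover the symbols it wants linearly, whatever their values.

Charge $N$ for each slot. Let $c_m$ be the infimum of the cost per symbol over all schemes for order-$m$ symbols. Time division gives $c_m\le1$, and clearly $c_1\le c_m$.

**Accounting rule.** *A procedure may leave order-$m$ symbols to be delivered later, at a charge of $c_m$ each.*

To see this, run the procedure under all $K!$ relabellings of the users. Every pair (transmitter $k$, set of $m$ receivers containing $k$) then has the same number of leftover symbols. Symmetrize a nearly optimal order-$m$ scheme in the same way. Repeat both until the numbers agree, and feed the leftover symbols to the scheme.

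**Restoring the noise.** *We have $\mathrm{DoF}_m\ge N/c_m$.*

Fix a scheme with $b$ symbols and $T$ slots, and fix $\varepsilon>0$. Choose $B$ so that, with probability at least $1-\varepsilon$, the scheme succeeds and all its encoding and decoding coefficients have modulus at most $B$. Receivers can recognize this event. Let a transmitter stay silent in any slot in which one of its coefficients exceeds $B$. Draw the symbols uniformly from a disc of radius $\delta\sqrt P$, where the constant $\delta$ is small enough to meet the power constraint.

On the good event, each wanted symbol is recovered up to noise of variance at most $NTB^2$. Random coding across independent runs therefore gives each symbol position the rate $(1-\varepsilon)\log P-O(1)$ to all its receivers. Hence $\mathrm{DoF}_m\ge(1-\varepsilon)b/T$, which proves the claim.

It remains to prove (a)–(c) with $c_m$ in place of $N/\mathrm{DoF}_m$.

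## 3. The moment lemma

Fix integers $1\le\mu\le Q$. For a sequence $g(1),\dots,g(Q)$ of scalars or vectors, denote its first $\mu$ moments by
$$[g]=\Big(\sum_{\tau=1}^Q\tau^\nu g(\tau)\Big)_{0\le\nu<\mu}.$$
Products inside the brackets are taken slot by slot.

**Lemma 1.** *For each $\tau=1,\dots,Q$, let $E_1(\tau),\dots,E_Q(\tau)$ be spaces of linear forms on $\mathbb C^\mu$, any $\mu$ of which have linearly independent representatives. Then, for almost all choices of $r_i(\tau)\in E_i(\tau)$, the moments $[r_1x],\dots,[r_Qx]$ determine every sequence $x(1),\dots,x(Q)\in\mathbb C^\mu$.*

*Proof.* This is a square linear system whose determinant is a polynomial in the $r_i(\tau)$, so one good choice suffices. Set $r_i(\tau)=0$ unless $\tau-i\in\{1,\dots,\mu\}$ modulo $Q$. Choose the $\mu$ remaining forms in each slot to be independent.

Each sequence $r_ix$ is now supported on $\mu$ known points. Its $\mu$ moments determine it, because the system is Vandermonde. So $\mu$ independent forms of each $x(\tau)$ are known. ∎

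## 4. Proof of (a) and (b)

From now on, $H_{lk}$ includes only the columns of the antennas that transmitter $k$ uses.

### Part (a)

Let $2\le m<K$, and put $t=K-m+1$, $Q=Nt$ and $\mu=\min(M,Q)$. Take a set $S$ of $m$ users and distinct $k,j\in S$. For $Q$ slots, these two transmitters send symbols wanted by $S$:

- Transmitter $k$ sends an arbitrary sequence $x$ on $\mu$ antennas. This carries $Q\mu$ symbols.
- Transmitter $j$ sends a sequence $w$ with $[w]=0$ on $N$ antennas. This carries $N(Q-\mu)$ symbols.

Each receiver $l$ computes
$$z_l=[H_{lj}^{-1}y_l]=[H_{lj}^{-1}H_{lk}x]\in\mathbb C^{N\mu}.$$
Transmitter $k$ can also compute $z_l$ once the slots are over.

For any $t$ receivers, the $Q$ rows of their matrices $H_{lj}^{-1}H_{lk}$ have a joint density, independently across slots. By Lemma 1, with every $E_i(\tau)$ the full space, any $t$ of the vectors $z_l$ determine $x$. A receiver that knows $x$ obtains $w$ from its own observation.

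It therefore suffices to give the receivers in $S$ the $t-1$ vectors $z_l$ with $l\notin S$. Call their $N\mu(t-1)$ entries *pieces*. We have spent $NQ$ and sent $NQ+N\mu(t-1)$ symbols. Hence, if a piece can be delivered at cost $\pi$,
$$c_m\le1-\beta_m+\beta_m\pi. \tag{3}$$

We merge the pieces as in [3]. Run the step above under all relabellings. Fix a set $S'$ of $m+1$ users and $k\in S'$. For each $l\in S'\setminus\{k\}$, transmitter $k$ holds equally many pieces known to $l$ and wanted by $S'\setminus\{l\}$. Group them into $m$-tuples $(p_1,\dots,p_m)$ with one piece for each $l$.

Deliver the $m-1$ differences $p_i-p_1$ to $S'$, at cost $c_{m+1}$ each. Now every receiver in $S'\setminus\{k\}$ knows the whole tuple, and receiver $k$ lacks only $p_1$.

All $m+1$ transmitters in $S'$ can send $N$ such missing symbols each in a single slot, since every receiver in $S'$ can subtract what the other transmitters send. Each missing symbol thus costs $1/(m+1)$, and
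$$\pi=\frac1m\Big((m-1)c_{m+1}+\frac1{m+1}\Big).$$
Now (3) is the recursion (2) with an inequality. Since $c_K\le1$, downward induction gives $c_m\le\gamma_m$. ∎

### Part (b)

Put $\mu=\min(M,nN)$. In one slot, $n$ transmitters each send $\mu$ private symbols. Mark any $\mu$ of the $nN$ antennas of their receivers.

For each marked antenna, say at receiver $l$, and each active transmitter $k\ne l$, deliver the contribution of $k$ at that antenna to receivers $k$ and $l$. This is an order-2 symbol. Receiver $l$ then obtains the contribution of its own transmitter by subtraction.

Every active receiver now knows its own transmitter's contribution at all $\mu$ marked antennas. It decodes by inverting a $\mu\times\mu$ Gaussian matrix. Thus
$$n\mu\,c_1\le N+(n-1)\mu\,c_2,$$
and (b) follows from $c_2\le\gamma_2$. ∎

## 5. Proof of (c)

We use $n=s+1$ users and put $q=s^2+1$. The goal is
$$s\,c_1\le(s-1)\gamma_2+f_s. \tag{$C_s$}$$

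### 5.1 Forwarding checksums

Consider a block of slots in which each transmitter $k$ sends a vector $x_k$ of $q\alpha$ symbols, uncoded. Write $y_l=\sum_k\mathbf H_{lk}x_k$ for the whole block. Call the block a *round* if there are matrices $\Lambda_{lj}$ ($l\ne j$) with $\alpha$ rows, depending measurably on the block's channels, such that almost surely:

1. The *checksum* $a_j=\Lambda_{lj}\mathbf H_{lj}x_j$ is the same for all $l\ne j$.
2. Each $x_k$ is determined by $a_k$ and the $s^2$ vectors $\Lambda_{lj}\mathbf H_{lk}x_k$ with $j\ne k$ and $l\ne j$.

A concatenation of rounds is a round.

**Lemma 2.** *For every integer $\mu$ with $N\le\mu\le N\rho_s$, there is a round in which every transmitter uses $\mu$ antennas in every slot.*

We prove this in Section 5.2. With single antennas, the round has $q$ slots, $a_j=\sum_\tau x_j(\tau)$, and $\Lambda_{lj}y_l=\sum_\tau y_l(\tau)/H_{lj}(\tau)$.

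**The scheme.** Start with any round, in which each transmitter sends on average $\mu$ symbols per slot. Follow it with $r$ further rounds on $N$ antennas. In each of these, every transmitter sends its checksum from the previous round. Finally, deliver the symbols of the last round by time division. The lengths fit if we start with a suitable number of copies of the first round.

**Decoding.** Consider two consecutive rounds, and mark the second with primes. Its channel matrices are square and almost surely invertible. For each $j\ne l$, receiver $l$ computes
$$\Lambda_{lj}y_l-(\mathbf H'_{lj})^{-1}y'_l=\sum_{k\ne j}u^k_{lj},\qquad
u^k_{lj}=\Lambda_{lj}\mathbf H_{lk}x_k-(\mathbf H'_{lj})^{-1}\mathbf H'_{lk}a_k.$$
The term $k=j$ is absent because it equals $a_j-a_j$.

Transmitter $k$ can compute $u^k_{lj}$. For distinct $k,l,j$, deliver it to receivers $k$ and $l$ as order-2 symbols. Receiver $l$ then obtains $u^l_{lj}$ by subtraction.

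Receiver $k$ now knows all $s^2$ vectors $u^k_{lj}$. If it has decoded its symbols $a_k$ in the second round, property 2 gives it $x_k$. So it decodes all the rounds, working backwards from the last.

**Cost.** Each round has $1/q$ times as many symbols as the one before. A symbol in the first round costs $N/(n\mu)$ to send. A symbol in a later round costs $1/n$ to send and creates $s(s-1)$ order-2 symbols. Hence
$$c_1\le\frac N{n\mu}+\Big(\frac1n+s(s-1)c_2\Big)\sum_{i=1}^rq^{-i}+q^{-r}.$$
Let $r\to\infty$. Since $\sum_{i\ge1}q^{-i}=1/s^2$ and $c_2\le\gamma_2$,
$$s\,c_1\le(s-1)\gamma_2+\frac s{s+1}\Big(\frac N\mu+\frac1{s^2}\Big). \tag{4}$$
With Lemma 2, this proves $(C_s)$ whenever $N\rho_s$ is an integer.

### 5.2 Proof of Lemma 2

Put $v=\lceil\mu/q\rceil$ and use $Q=qv\ge\mu$ slots. We first check that
$$v\le N-(s-1)(\mu-N),\qquad \min(\mu,sv)\le N. \tag{5}$$
Since $1+(s-1)q=s(q-s)$, the hypothesis $(q-s)\mu\le qN$ says that $\mu/q\le N-(s-1)(\mu-N)$. The right side is an integer, so the first inequality follows.

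The second is trivial if $\mu=N$, and follows from the first if $\mu-N\ge v$. Otherwise $0<\mu-N<v$. Then $v\ge2$, and since $\mu>q(v-1)$,
$$N\ge\mu-(v-1)>s^2(v-1)\ge sv.$$

**Construction.** In each slot, let $U_{lj}$ be the row space of $H_{lj}$, and put $V_j=\bigcap_{l\ne j}U_{lj}$. By (5),
$$\dim V_j\ge\mu-s(\mu-N)\ge v.$$
Obtain a $v\times\mu$ matrix $A_j$ by projecting $v$ auxiliary independent Gaussian rows orthogonally onto $V_j$. For $l\ne j$, write $A_j=D_{lj}H_{lj}$, and define
$$\Lambda_{lj}y_l=[D_{lj}y_l].$$
Property 1 holds with $a_j=[A_jx_j]$. Here $\alpha=v\mu$, so each transmitter sends $Q\mu=q\alpha$ symbols.

**Property 2.** Fix $k$. We apply Lemma 1 to the $Q$ rows of $A_k$ and of the matrices $D_{lj}H_{lk}$ with $j\ne k$, $l\ne j$.

Write $H_{lj}=G_{lj}\,(I\ \ F_{lj})$, where $G_{lj}$ consists of the first $N$ columns. The pair $(G_{lj},F_{lj})$ has a joint density, and $F_{lj}$ determines $U_{lj}$. Moreover $D_{lj}=\tilde A_jG_{lj}^{-1}$, where $\tilde A_j$ consists of the first $N$ columns of $A_j$ and has rank $v$.

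Condition on all the $F_{lj}$, on $H_{lk}$ for all $l$, and on $A_j$ for $j\ne k$. The matrices $A_k$ and $G_{lj}$ ($j\ne k$) remain independent. So the $Q$ rows have a joint density, independently across slots, on the product of the following spaces:

- $v$ copies of $V_k$;
- $(s-1)v$ copies of $U_{lk}$ for each $l\ne k$;
- $sv$ copies of $U_{kk}$.

It remains to check that, almost surely, every family of at most $\mu$ of these spaces satisfies Rado's condition.

- If only $V_k$ occurs, the family has at most $v\le\dim V_k$ members.
- If $U_{lk}$ occurs for two values of $l$, the family spans everything, because $\mu\le2N$.
- If $U_{lk}$ occurs for just one $l$, and $l\ne k$, the family has at most $\min(\mu,sv)\le N=\dim U_{lk}$ members.
- If it occurs just for $l=k$, there are at most $\min(\mu,sv)\le N$ copies of $U_{kk}$ and at most $v$ copies of $V_k$. Also $\dim(U_{kk}+V_k)\ge\min(\mu,N+v)$, because $H_{kk}$ is independent of $V_k$.

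Lemma 1 now gives property 2 almost surely. By Fubini's theorem, the auxiliary rows can be fixed in advance. ∎

### 5.3 When $N\rho_s$ is not an integer

This can happen only if $\rho>(s^2+1)/(s^2-s+1)$.

**The case $s=2$.** Here $\rho>5/3$, and we need a round with $5N/3$ symbols per transmitter per slot.

Write $N=v_1+v_2+v_3$ with each $v_j\in\{\lfloor N/3\rfloor,\lceil N/3\rceil\}$. In one slot, let transmitter $j$ use $2N-v_j\le\lceil5N/3\rceil\le M$ antennas. Then $\dim V_j=v_j$. Define $A_j$, with $v_j$ rows, and $D_{lj}$ as above, and take $\Lambda_{lj}=D_{lj}$.

For $\{k,j,l\}=\{1,2,3\}$, the forms in property 2 consist of $v_k$ in $V_k$, $v_j$ in $U_{lk}$, $v_l$ in $U_{jk}$, and $v_j+v_l$ in $U_{kk}$. Their number is $2N-v_k$, the number of unknowns. They have a conditional joint density as before. The same check of Rado's condition applies, since any two of the $v_i$ sum to at most $N$. So these forms are almost surely independent.

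Three such slots, with the $v_j$ rotated, form a round with $\alpha=N$ and $5N$ symbols per transmitter. By (4), $(C_2)$ holds for every $\rho$.

**The case $s\ge3$.** No new construction is needed. Adding $c_1\le\gamma_2$ to $(C_{s-1})$ gives $(C_s)$ whenever $f_{s-1}\le f_s$.

For $s=3$ there are three ranges.

- If $\rho\le10/7$, then $N\rho_3=M$ is an integer, and (4) applies.
- If $\rho\ge5/3$, then $f_2=\frac{17}{30}<\frac{73}{120}=f_3$.
- If $10/7<\rho<5/3$, then $f_2\le\frac{19}{30}$ and $f_3=\frac{73}{120}$. Every $\beta_i$ is at most $\rho/(1+\rho)\le\theta:=5/8$, so (1) gives
$$1-\gamma_2\le\frac\theta3+\frac{\theta^2}8+\frac{\theta^3}{15(1-\theta)}<0.31<\frac{19}{60}.$$
Thus $\gamma_2>\frac{41}{60}$, and $(C_2)$ yields
$$3c_1\le\tfrac32\gamma_2+\tfrac{19}{20}\le2\gamma_2+\tfrac{73}{120}.$$

For $s\ge4$ we have $\rho_{s-1}\ge\rho_s$ and $\rho_s\le\frac{17}{13}<\frac{s-1}2$. Therefore
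$$f_s-f_{s-1}\ge\frac1{s(s+1)}\Big(\frac1{\rho_s}-\frac2{s-1}\Big)>0.$$
Induction on $s$ completes the proof of the theorem. ∎

## 6. The case $M\ge KN$

This case needs only Sections 2 and 4. In part (a) the second transmitter is silent, and Lemma 1 reduces to the invertibility of a square Gaussian matrix.

Here $\beta_i=(K-i)/(K-i+1)$, so the products in (1) telescope. Together with (b), this gives
$$\gamma_2=1-\frac1{K-1}\sum_{l=2}^{K-1}\frac{K-l}{l^2-1},\qquad
\mathrm{DoF}_1\ge\frac{Nn^2}{1+n(n-1)\gamma_2}\quad(2\le n\le K).$$

Theorem 1 of [1] is the choice $n=\lfloor2/\gamma_2\rfloor$ or $n=\lceil2/\gamma_2\rceil$. Both are at least $2$, since $\gamma_2\le1$. Both are at most $K$, since each receiver decodes at most $N$ DoF and hence $2N/\gamma_2\le2\,\mathrm{DoF}_2\le KN$.

As $K\to\infty$, dominated convergence gives
$$\gamma_2\to1-\sum_{l\ge2}\frac1{l^2-1}=\frac14.$$
With $n=8$, the bound tends to $\frac{64}{15}N$.

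**Remark.** The same computation gives $\gamma_m\to1/(2m)$ for each fixed $m$. Since $c_1\le c_m$, part (a) alone shows that $\mathrm{DoF}_1/N\to\infty$ when $M\ge KN$ and $K\to\infty$, in line with [7]. The constant $64/15$ comes from routing private messages through order 2.
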